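\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title[Complete hypersurfaces with space-like points]{%
Complete hypersurfaces with space-like points\\
in Lorentz-Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\boldsymbol{R}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{abstract}
Consider a hypersurface of arbitrary causal type in the Lorentz-Minkowski
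space $\R^{n+1}_1$ which is complete for the induced Euclidean metric, for
example an entire graph. We show that a component of its space-like part with
bounded mean curvature either is the whole hypersurface or has a non-degenerate
light-like point on its boundary. Consequently, a complete
$C^{2,\alpha}$-hypersurface $(\alpha>1/2)$ of non-zero constant mean curvature
with a single space-like point is an entire space-like graph (Corollary~B).
This fails for $\alpha=1/2$. We also extend the Bernstein theorem of Calabi and
Cheng--Yau to slopes greater than one: there is $c_n>0$ such that an entire zero
mean curvature graph $t=f(x)$ is a hyperplane whenever
$\sup|\nabla f|^2\le 1+c_n(1-|\nabla f(p)|^2)$ for some space-like point $p$
(Theorem~E).
\end{abstract}

\maketitle

\section*{Introduction}

Let $\R^{n+1}_1$ $(n\ge2)$ be the Lorentz-Minkowski space, with coordinates
$(t,x)\in\R\times\R^n$ and inner product $\inner{\,}{\,}=-dt^2+|dx|^2$, and let
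$F:M\to\R^{n+1}_1$ be a $C^2$-immersion of a connected $n$-manifold. A point of
$M$ is {\it space-like}, {\it light-like} or {\it time-like} if its tangent
hyperplane is so. Near a point which is not time-like, $F$ is a graph $t=f(x)$.
Following Umehara and Yamada \cite{UY1}, we put
\begin{equation}\label{eq:AB}
 B_F:=1-|\nabla f|^2,\qquad
 A_F:=B_F\triangle f-\frac12\nabla B_F\cdot\nabla f,
\end{equation}
where the dot is the Euclidean inner product. The space-like points are those
with $B_F>0$, and the mean curvature is
\begin{equation}\label{eq:H}
 H_F=\frac{A_F}{n|B_F|^{3/2}}
\end{equation}
wherever $B_F\ne0$. A light-like point is {\it degenerate} if $dB_F$ vanishes
there, and {\it non-degenerate} otherwise. The causal type changes at each
non-degenerate light-like point.

By a {\it space-like component} we mean a connected component $\Omega$ of the
set of space-like points. Its boundary $\partial\Omega$ in $M$ consists of
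light-like points. We call $F$ {\it complete} if the pull-back of $dt^2+|dx|^2$
is a complete metric. This property does not depend on the inertial coordinates.
Entire graphs $t=f(x)$ $(x\in\R^n)$ and proper immersions are complete.

Calabi \cite{C} (for $n\le4$) and Cheng and Yau \cite{CY} proved that an entire
space-like graph of zero mean curvature is a hyperplane. The hypothesis that
every point is space-like cannot simply be dropped, as the entire graphs of
mixed type in \cite{K,FKKRUY} show. What a hypersurface of constant mean
curvature can do at a light-like point is governed locally by the
{\it line theorem} of Klyachin \cite{Kl} and Umehara--Yamada \cite{UY1,UY2}:
under suitable regularity, a degenerate light-like point lies on a light-like
line contained in the hypersurface. The purpose of this paper is to determine
what this means globally, in all dimensions, when time-like points are allowed.

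We impose the following condition on a space-like component $\Omega$:
\begin{itemize}
\item[$(*)$] each point of $\partial\Omega$ has a neighborhood $U$ such that
$A_F/B_F$ is bounded on $U\cap\Omega$.
\end{itemize}
It holds if $H_F$ is bounded on $\Omega$, and also for the class
$\mathcal X^r_0$ studied in \cite{UY1}. Our basic result says that light-like
lines alone never bound a space-like component.

\begin{introtheorem}\label{thm:A}
Let $F:M\to\R^{n+1}_1$ be a complete $C^2$-immersion, and $\Omega$ a space-like
component satisfying $(*)$. Then one of the following occurs:
\begin{enumerate}
\item[{\rm (a)}] $\Omega=M$, and $F$ is an entire space-like graph.
\item[{\rm (b)}] $\partial\Omega$ contains a non-degenerate light-like point.
\end{enumerate}
\end{introtheorem}

We prove this in Section~\ref{sec:A}. Neither here nor in the statements below
is any equation imposed outside $\Omega$. When the mean curvature stays away
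from zero, the second case can be excluded:

\begin{introcorollary}\label{cor:B}
Let $F:M\to\R^{n+1}_1$ be a complete $C^{2,\alpha}$-immersion with
$\alpha>1/2$. Suppose that, on some space-like component, $H_F$ is a non-zero
constant, or more generally that $|H_F|$ lies between two positive constants.
Then $F$ is an entire space-like graph.
\end{introcorollary}

Thus the theory of entire space-like graphs of constant mean curvature
\cite{CY,T} describes all complete $C^3$-hypersurfaces of non-zero constant mean
curvature that have a space-like point. The bound on $\alpha$ is optimal:
Example~\ref{ex:sharp} is a properly immersed $C^{2,1/2}$-hypersurface of mixed
type with $H_F=1$. For real analytic entire graphs of constant mean curvature,
Corollary~\ref{cor:B} follows from two earlier results. Honda, Koiso, Kokubu,
Umehara and Yamada \cite{HKKUY} showed that the causal type cannot change (see
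also \cite[Section 5]{UY1}), and Akamine, Honda, Umehara and Yamada \cite{AHUY}
treated graphs without time-like points. An anti-de Sitter version of
Corollary~\ref{cor:B} is given in Proposition~\ref{prop:AdS}.

For zero mean curvature, Theorem~\ref{thm:A} and the theorem of Cheng and Yau
give the following:

\begin{introcorollary}\label{cor:C}
Let $F:M\to\R^{n+1}_1$ be a complete $C^2$-immersion whose image is not a
hyperplane. Then every space-like component on which $H_F=0$ has a
non-degenerate light-like point on its boundary.
\end{introcorollary}

For entire $C^3$-graphs of zero mean curvature in $\R^3_1$, the existence of a
non-degenerate light-like point is due to Akamine, Umehara and Yamada
\cite[Theorem A]{AUY}. Their proof uses the duality with minimal surfaces in
Euclidean $3$-space, which is special to $n=2$. In higher dimensions, the result
of \cite{AHUY} gives a time-like point on a non-planar entire graph with a
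space-like point, but not a non-degenerate light-like point. Degenerate points
can occur on $\partial\Omega$ alongside the non-degenerate ones, at least when
$n\ge3$ (Example~\ref{ex:helix}).

The type change in Corollary~\ref{cor:C} takes place within a controlled
distance of any given space-like point $p$, and it has a definite size. To state
this, we use the {\it rest frame} of $p$, that is, inertial coordinates in which
$F(p)=0$ and the tangent hyperplane at $p$ is $\{t=0\}$. Let $d_p$ be the
distance on $M$ induced by the Euclidean metric of this frame. We write $\nu$
for a unit normal vector at a space-like or time-like point, and $S$ for the
shape operator.

\begin{introtheorem}\label{thm:D}
There is a constant $C_n$, depending only on $n$, with the following property.
Let $F$ be as in Corollary~\ref{cor:C}, and let $p$ be a point of a space-like
component $\Omega$ on which $H_F=0$. Then there are a number $R>0$ with
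$R\,|S(p)|\le C_n$, and points $q,q'\in M$ within $d_p$-distance $C_nR$ of $p$,
such that
\begin{enumerate}
\item[{\rm (a)}] $q\in\partial\Omega$ is a non-degenerate light-like point, and
$\inner{F(q)-F(p)}{F(q)-F(p)}=R^2$,
\item[{\rm (b)}] $q'$ is a time-like point, and
$|\inner{\nu(p)}{\nu(q')}|\le C_n$.
\end{enumerate}
\end{introtheorem}

This is proved in Section~\ref{sec:D}. The quantity
$|\inner{\nu(p)}{\nu(q')}|$ tends to infinity as the tangent hyperplane at $q'$
becomes light-like. So (b) prevents the hypersurface from being only slightly
time-like. For graphs, this gives a Bernstein theorem in which the slope may
exceed one:

\begin{introtheorem}\label{thm:E}
There is a constant $c_n>0$, depending only on $n$, with the following property.
Let $f\in C^2(\R^n)$, and let $p$ be a point with $|\nabla f(p)|<1$. Suppose
that the graph of $f$ has zero mean curvature on the space-like component
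containing $p$, and that
\begin{equation}\label{eq:gap}
 \sup_{\R^n}|\nabla f|^2\le 1+c_n\bigl(1-|\nabla f(p)|^2\bigr).
\end{equation}
Then $f$ is an affine function.
\end{introtheorem}

With $0$ in place of $c_n$, and with the equation assumed everywhere, this is
the theorem of \cite{AHUY}, which contains that of Calabi and Cheng--Yau. The
examples in Section~\ref{sec:E} show that $c_n<1$ is necessary, and that for
$n\ge3$ the right-hand side of \eqref{eq:gap} cannot be replaced by any constant
greater than $1$. We do not determine the best value of $c_n$. Nor do we decide
whether the behavior in Example~\ref{ex:helix} can occur on an entire graph
(cf.\ \cite[Question 2]{AUY}).

The proofs rest on the function $z=\inner{F}{F}$, which Cheng and Yau used as a
cut-off function. We enlarge the ball $\{z<R^2\}$ around a space-like point
until it first reaches a light-like point. This ball is bounded, while $z$ is
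affine along every light-like line. Hence the first contact cannot occur on such
a line. Theorem~\ref{thm:D} follows by combining this with the local estimates
of \cite{CY}.

\section{Preliminaries}\label{sec:pre}

Let $\pi:=x\circ F:M\to\R^n$, and let $M'$ be the open set on which $\pi$ is a
local diffeomorphism. It contains all space-like and light-like points. On $M'$
we use $\pi$ as a local coordinate system, and write $f:=t\circ F$, $A:=A_F$ and
$B:=B_F$. Then $Y:=\nabla f$ is a $C^1$-vector field on $M'$. We denote its
local flow by $\phi_s$. By \eqref{eq:AB},
\begin{equation}\label{eq:YB}
 YB=2B\triangle f-2A,\qquad (\op{Hess}f)\,\nabla f=-\frac12\nabla B .
\end{equation}

The results of this section are local. In particular, they include the form of
the line theorem that we need. We give the proofs because the versions in
\cite{Kl,UY1,UY2} assume more regularity, as well as an equation on both sides
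of $\partial\Omega$.

\begin{lemma}\label{lem:flow}
Let $\Omega$ be a space-like component satisfying $(*)$. Then $\Omega$ and
$\partial\Omega$ are invariant under $\phi_s$. If $q\in\partial\Omega$ and
$\phi_s(q)$ is defined, then there are a neighborhood $U$ of $q$ and $K\ge1$
such that
\begin{equation}\label{eq:comp}
 K^{-1}B\le B\circ\phi_\sigma\le KB\qquad\text{on $U\cap\Omega$}
\end{equation}
for all $\sigma$ between $0$ and $s$.
\end{lemma}

\begin{proof}
By \eqref{eq:YB} and $(*)$, the function
\begin{equation}\label{eq:logB}
 Y\log B=2\triangle f-2A/B
\end{equation}
is bounded on $\Omega$ near each point of $\overline\Omega$. So $B$ cannot tend
to $0$ in finite time along an integral curve in $\Omega$ converging to a point
of $\partial\Omega$. Thus $\Omega$ is invariant. By continuity, so is
$\overline\Omega\,(\subset M')$, and hence so is $\partial\Omega$. Covering the
compact orbit segment from $q$ to $\phi_s(q)$ by finitely many neighborhoods and
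integrating \eqref{eq:logB}, we get \eqref{eq:comp}.
\end{proof}

\begin{proposition}\label{prop:line}
In the setting of Lemma~\ref{lem:flow}, let $q\in\partial\Omega$ and
$\gamma(s):=\pi(\phi_s(q))$. Then
\begin{equation}\label{eq:null}
 F(\phi_s(q))=\bigl(f(q)+s,\ \gamma(s)\bigr),\qquad |\gamma'(s)|=1 .
\end{equation}
If $q$ is degenerate, then all the points $\phi_s(q)$ are degenerate, and
\eqref{eq:null} is an affine parametrization of a part of a light-like line.
\end{proposition}

\begin{proof}
The orbit lies in $\partial\Omega$, where $|\nabla f|=1$. This gives
\eqref{eq:null}.

Suppose that $q$ is non-degenerate. Near $q$, the set $\{B>0\}$ is connected,
and so it coincides with $\Omega$. Take a coordinate line $c(r)$ with $c(0)=q$
and $(B\circ c)'(0)>0$. By \eqref{eq:comp}, the $C^1$-function
$B\circ\phi_s\circ c$ has a positive derivative at $r=0$. Hence $\phi_s(q)$ is
non-degenerate. Reversing the flow, we see that if one point of an orbit is
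degenerate, then all are. In that case $\gamma''=-\nabla B/2=0$ by
\eqref{eq:YB}.
\end{proof}

\begin{proposition}\label{prop:H0}
Suppose that $F$ is of class $C^{2,\alpha}$ with $\alpha>1/2$. Let
$q\in\partial\Omega$ be a non-degenerate light-like point, and suppose that
$H_F$ is bounded on $\Omega$ near $q$. Then there is a sequence in $\Omega$
converging to $q$ along which $H_F$ tends to $0$.
\end{proposition}

\begin{proof}
We may assume $\alpha<1$. Suppose that $|H_F|\ge h>0$ on $U\cap\Omega$ for a
neighborhood $U$ of $q$. Shrinking $U$, we may assume that $U\cap\Omega$ is
connected and that $H_F$ is bounded on it. In particular, $H_F$ has a constant
sign there. Fix a small $s>0$, and take $c(r)$ as in the previous proof. By
\eqref{eq:H} and \eqref{eq:logB}, we have, for small $r>0$,
\begin{equation}\label{eq:int}
 \log\frac{B(\phi_s(c(r)))}{B(c(r))}
 =2\int_0^s(\triangle f)(\phi_\sigma(c(r)))\,d\sigma-I(r),
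\end{equation}
where
\[
 I(r):=2n\int_0^s\bigl(H_F\sqrt B\bigr)(\phi_\sigma(c(r)))\,d\sigma .
\]
The function $B$, the vector field $Y$ and its flow are of class $C^{1,\alpha}$.
So the numerator and the denominator in \eqref{eq:int} are
$C^{1,\alpha}$-functions of $r$, and each has a simple zero at $r=0$. Therefore
the left-hand side is of class $C^\alpha$ up to $r=0$. The same is true of the
first term on the right, and hence of $I$. Since $I(r)\to0$ as $r\to0$, we get
$I(r)=O(r^\alpha)$. On the other hand, \eqref{eq:comp} and $|H_F|\ge h$ show
that $|I(r)|$ is at least a positive multiple of $\sqrt r$. This contradicts
$\alpha>1/2$.
\end{proof}

\section{Lorentzian balls around a space-like point}\label{sec:ball}

Let $p$ be a point of a space-like component $\Omega$. After a translation, we
may assume $F(p)=0$. We set
\[
 z:=\inner FF=|\pi|^2-(t\circ F)^2 .
\]
By a {\it section} over a subset of $\R^n$ we mean a continuous map $\iota$ from
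this subset into $M'$ such that $\pi\circ\iota$ is the identity. When a section
is given, we regard $f$ and $z$ also as functions of $x$. No curvature condition
is needed in this section.

\begin{proposition}\label{prop:ball}
Suppose that $F$ is complete. Then either $\Omega=M$ and $F$ is an entire graph,
or there exist a number $R>0$, a continuous function
$\rho:S^{n-1}\to(0,\infty)$, and a section $\iota$ over the closure of the
bounded domain
\[
 D:=\{re\,;\,e\in S^{n-1},\ 0\le r<\rho(e)\}
\]
such that $\iota(0)=p$ and the following hold:
\begin{enumerate}
\item[{\rm (1)}] $\iota(D)\subset\Omega$. Moreover, $0\le z<R^2$ on $\iota(D)$,
and $z=R^2$ on $\iota(\partial D)$.
\item[{\rm (2)}] Each point of $\iota(\partial D)$ has a neighborhood $W$ in $M$
such that
\[
 W\cap\{z<R^2\}\subset\iota(D),\qquad W\cap\{z=R^2\}\subset\iota(\partial D).
\]
\item[{\rm (3)}] $\iota(\partial D)$ contains a point of $\partial\Omega$.
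\item[{\rm (4)}] If $D$ contains the ball $\{|x|\le r_1\}$ and
$|\nabla f|\le1/2$ on it, then $|x|\le\max(r_1,2R^2/r_1)$ on $\overline D$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $e\in S^{n-1}$, let $c_e:[0,\ell(e))\to\Omega$ be the maximal lift of
the ray $r\mapsto re$ with $c_e(0)=p$. We shall use the following standard
property of the local diffeomorphism $\pi|_{M'}$: a lift of a compact segment
extends to a section over a convex neighborhood of the segment. Together with
the uniqueness of lifts, it shows that
\[
 D_0:=\{re\,;\,0\le r<\ell(e)\}
\]
is open, and that $\iota(re):=c_e(r)$ is a section over $D_0$.

We have $f(0)=0$ and $|\nabla f|<1$ on $D_0$. Choose $r_0>0$ and $\theta<1$ such
that $\{|x|\le r_0\}\subset D_0$ and $|\nabla f|\le\theta$ on this ball. Put
$\delta:=(1-\theta)r_0$. Then $|f(re)|<r$ for $r>0$, and $|f(re)|\le r-\delta$
for $r\ge r_0$. Hence
\begin{equation}\label{eq:z}
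 \frac{\partial z}{\partial r}\ge2(r-|f|)>0\quad(r>0),\qquad
 z\ge\delta r\quad(r\ge r_0).
\end{equation}

If $\ell(e)=\infty$ for all $e$, then $\iota$ is a section over $\R^n$. Its
image is open. It is also closed, being the set where $\iota\circ\pi$ agrees
with the identity. So it equals $M$, which is the first alternative.

Suppose now that $\ell(e)<\infty$ for some $e$. For every such $e$, the curve
$c_e$ has Euclidean length at most $\sqrt2\,\ell(e)$. By completeness, it
converges to a point $c_e(\ell(e))$. By maximality, this point lies in
$\partial\Omega$. The inequalities \eqref{eq:z} remain valid there. We define
$R>0$ by
\[
 R^2:=\inf\bigl\{z\bigl(c_e(\ell(e))\bigr)\,;\,\ell(e)<\infty\bigr\}
 \ \ (\ge\delta r_0).
\]
By \eqref{eq:z}, each $e\in S^{n-1}$ determines a unique finite number
$\rho(e)\le\ell(e)$ with $z(c_e(\rho(e)))=R^2$. We define $D$ by this function,
and put $\iota(\rho(e)e):=c_e(\rho(e))$. Then (1) holds, and (4) follows from
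\eqref{eq:z} with $r_0=r_1$ and $\theta=1/2$.

Fix $e$. The path $c_e([0,\rho(e)])$ lies in $\overline\Omega\subset M'$. So it
extends to a section $\iota_e$ over a convex neighborhood of the segment from
$0$ to $\rho(e)e$. The radial derivative of $z\circ\iota_e$ is positive at
$\rho(e)e$. Hence, for $e'$ near $e$, there is a number $\rho'(e')$ near
$\rho(e)$, depending continuously on $e'$, such that $z(\iota_e(re'))$ is less
than $R^2$ for $0\le r<\rho'(e')$ and equals $R^2$ for $r=\rho'(e')$. If
$\ell(e')<\rho'(e')$, then the uniqueness of lifts gives
\[
 z\bigl(c_{e'}(\ell(e'))\bigr)=z\bigl(\iota_e(\ell(e')e')\bigr)<R^2,
\]
contrary to the definition of $R$. Therefore $\rho(e')=\rho'(e')$, and
$\iota(re')=\iota_e(re')$ for $0\le r\le\rho(e')$. This proves that $\rho$ and
$\iota$ are continuous. It also proves (2), where $W$ is the image under
$\iota_e$ of a small neighborhood of $\rho(e)e$.

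Finally, suppose that (3) fails. Then the compact set $\overline D$ lies in
$D_0$, and so does $(1+\eta)\overline D$ for a small $\eta>0$. By \eqref{eq:z},
the minimum of $z$ on $(1+\eta)\partial D$ is greater than $R^2$, and it is a
lower bound for all the numbers $z(c_e(\ell(e)))$. This contradicts the
definition of $R$.
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

By Proposition~\ref{prop:ball}\,(3), Theorem~\ref{thm:A} is a consequence of the
following assertion:

\begin{proposition}\label{prop:touch}
In the second alternative of Proposition~\ref{prop:ball}, suppose that $\Omega$
satisfies $(*)$. Then every point $q\in\iota(\partial D)\cap\partial\Omega$ is
non-degenerate.
\end{proposition}

\begin{proof}
Suppose that $q$ is degenerate. Let $J$ be the maximal open interval on which
$\phi_s(q)$ is defined. By Proposition~\ref{prop:line},
\[
 F(\phi_s(q))=F(q)+sv\qquad(s\in J)
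\]
for a light-like vector $v$. Consequently,
\[
 z(\phi_s(q))=R^2+2s\inner{F(q)}{v}.
\]
The orbit lies in $\partial\Omega$, and so it does not meet $\iota(D)$. By
Proposition~\ref{prop:ball}\,(2), we have $z(\phi_s(q))\ge R^2$ for small $|s|$.
Hence $\inner{F(q)}{v}=0$, and $z=R^2$ on the whole orbit.

The set of $s\in J$ with $\phi_s(q)\in\iota(\partial D)$ is closed in $J$. It is
also open, again by Proposition~\ref{prop:ball}\,(2). So the orbit stays in the
compact subset $\iota(\partial D)$ of $M'$, and therefore $J=\R$. Then the
compact set $F(\iota(\partial D))$ contains an entire line, which is impossible.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:B} and \ref{cor:C}]
In both statements $H_F$ is bounded on the given component, so that $(*)$ holds.
For Corollary~\ref{cor:B}, case (b) of Theorem~\ref{thm:A} is excluded by
Proposition~\ref{prop:H0}. For Corollary~\ref{cor:C}, case (a) is excluded by
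the Bernstein theorem of \cite{CY}.
\end{proof}

The argument is essentially conformal. So it applies as well to the anti-de
Sitter space $H^{n+1}_1:=\{X\in\R^{n+2}_2\,;\,\inner XX=-1\}$.

\begin{proposition}\label{prop:AdS}
Let $F:M\to H^{n+1}_1$ be a proper $C^2$-immersion, and $\Omega$ a space-like
component on which the mean curvature $\hat H$ is bounded. Then either
$\Omega=M$, or $\partial\Omega$ contains a non-degenerate light-like point. If
$F$ is of class $C^{2,\alpha}$ with $\alpha>1/2$, and $\hat H$ is a non-zero
constant on $\Omega$, then $\Omega=M$.
\end{proposition}

\begin{proof}
Fix $p\in\Omega$, put $P:=F(p)$, and identify $P^\perp$ with $\R^{n+1}_1$. The
inverse stereographic projection
\[
 y\longmapsto X=\frac{(1+z)P+2y}{1-z}\qquad(z:=\inner yy<1)
\]
is a chart of $H^{n+1}_1$. In this chart the metric is $\omega^2\inner{\,}{\,}$
with $\omega:=2/(1-z)$, and $\inner XP=-(1+z)/(1-z)$. The formula for the
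conformal change of mean curvature gives
\[
 \frac AB=n\,\omega\hat H\sqrt B-n\,\tilde\nu(\log\omega),
 \qquad\tilde\nu:=(1,\nabla f),
\]
on $\Omega$. Thus $(*)$ holds in the chart. Proposition~\ref{prop:H0} holds for
$\hat H$, because the last term contributes only another $C^\alpha$-function to
\eqref{eq:int}.

We lift the rays as in Section~\ref{sec:ball}. By \eqref{eq:z} and properness, a
lift on which $z\le k<1$ has finite length and stays in a compact set. So each
lift either ends at a point of $\partial\Omega$ inside the chart, or satisfies
$z\to1$. If some lift is of the first kind, then $R<1$, and the proofs of
Propositions~\ref{prop:ball} and \ref{prop:touch} apply without change. If not,
then $\{x\in D_0\,;\,z\le k\}$ is compact for each $k<1$. Since
$\inner XP\to-\infty$ as $z\to1$, the open set $\iota(D_0)$ is then closed in
$M$, and $\Omega=M$.
\end{proof}

The next example shows that Corollary~\ref{cor:B} is false for $\alpha=1/2$.

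\begin{example}\label{ex:sharp}
Let $(r,\vartheta)$ be polar coordinates on $\R^2$, and put $\sigma:=r^2-1$ and
$r_*:=(\sqrt5-1)/2$. We define
\[
 g(r):=\int_{r_*}^r\frac{|\sigma|^{3/2}}{r\sqrt{r^2+\sigma|\sigma|}}\,dr
 \qquad(r\ge r_*).
\]
This function is real analytic on $(r_*,\infty)$ except at $r=1$, where it is of
class $C^{2,1/2}$. For the local graphs $f=\vartheta+g(r)$, we have
\[
 B=1-\frac1{r^2}-(g')^2=\frac{\sigma}{r^2+\sigma|\sigma|},\qquad
 \frac{rg'}{\sqrt{|B|}}=|\sigma|\quad(r\ne1).
\]
Since $\op{div}\bigl(\nabla f/\sqrt{|B|}\bigr)=2\op{sgn}(B)H_F$, we get $H_F=1$
both on the space-like part $r>1$ and on the time-like part $r<1$.

The function $r^2+\sigma|\sigma|$ has a simple zero at $r_*$. So the two arcs
$(r,\pm g(r))$ join to form a regular curve $(r(s),h(s))$, which is real
analytic at the junction. Then
\[
 F(s,\vartheta):=\bigl(\vartheta+h(s),\ r(s)\cos\vartheta,\
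 r(s)\sin\vartheta\bigr)\qquad((s,\vartheta)\in\R^2)
\]
is a proper $C^{2,1/2}$-immersion of mixed type into $\R^3_1$. Its two halves
are exchanged by the isometry $(t,x_1,x_2)\mapsto(-t,x_1,-x_2)$. With respect to
a continuous normal vector field, $H_F=1$ on both of them. Products with
$\R^{n-2}$ give examples of non-zero constant mean curvature in all dimensions,
and a homothety normalizes the constant to $1$.
\end{example}

The last example of this section shows that, for $n\ge3$, the boundary in
Corollary~\ref{cor:C} may also contain an entire line of degenerate points.
Solutions which are quadratic in the variables transverse to a light-like plane
go back to Hoppe \cite{Ho}, and we claim no novelty for the formula itself.

\begin{example}\label{ex:helix}
In $\R^4_1$, we write $(x_1,x_2)=(r\cos\vartheta,r\sin\vartheta)$,
$w:=t+x_3$ and $\beta:=2\vartheta-w$. The function
\[
 G:=\sqrt2\,(t-x_3)+r^2\cos\beta
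\]
is real analytic. Its zero set $M$ is a properly embedded hypersurface with
global coordinates $(w,x_1,x_2)$. Denoting the Lorentzian gradient by
$\op{grad}$, we have $\square G=0$ and
\[
 \Psi:=\inner{\op{grad}G}{\op{grad}G}=4r^2\bigl(1-\sqrt2\sin\beta\bigr).
\]
Moreover,
\[
 \inner{\op{grad}G}{\op{grad}\Psi}
 =-2\sqrt2\,\Psi_w+G_r\Psi_r+\frac{G_\vartheta\Psi_\vartheta}{r^2}
 =-16r^2\cos\beta+16r^2\cos\beta=0 .
\]
Hence $M$ has zero mean curvature. The function $B_F$ is a negative multiple of
$\Psi$. So the space-like part is $\{r>0,\ \sin\beta>1/\sqrt2\}$. It has two
components, which wind around the entire light-like line $\{r=0,\ t=x_3\}$. This
line consists of degenerate points and lies in the boundary of both components.
All the other light-like points are non-degenerate.
\end{example}

\section{Proof of Theorem D}\label{sec:D}

We work in the rest frame of $p$. By the theorem of \cite{CY}, the second
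alternative of Proposition~\ref{prop:ball} holds. Let $R$, $D$ and $\iota$ be as
given there. The statement is invariant under homotheties, so we may assume
$R=1$. Throughout this section, all constants depend only on $n$.

\begin{lemma}\label{lem:r1}
We have $|S(p)|\le C$. There are constants $r_1\in(0,1]$ and $L$ such that
\begin{equation}\label{eq:r1}
 \{|x|\le r_1\}\subset D,\qquad
 |\nabla f|\le\frac12\ \ \text{on $\{|x|\le r_1\}$},\qquad
 |x|\le L\ \ \text{on $\overline D$}.
\end{equation}
\end{lemma}

\begin{proof}
By elliptic regularity, $\iota(D)$ is a smooth space-like hypersurface of zero
mean curvature. Its subset $\{z\le3/4\}$ is compact. By
Proposition~\ref{prop:CY} in the appendix, the intrinsic gradient of $z$ and
$|S|$ are bounded by a constant on $\{z\le1/4\}$.

The induced metric is at most $|dx|^2$. So, along each ray,
$z\le Cr$ as long as $z\le1/4$. Hence $\{|x|\le r_1\}$ lies in the subset
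$\{z\le1/4\}$ of $D$ if $r_1$ is small. The hyperbolic distance between $\nu(x)$
and $\nu(0)$ is $\op{artanh}|\nabla f(x)|$, and it is at most $C|x|$ on this
ball. Decreasing $r_1$, we obtain the second assertion of \eqref{eq:r1}. The
third follows from Proposition~\ref{prop:ball}\,(4).
\end{proof}

Take $q\in\iota(\partial D)\cap\partial\Omega$, and put $x_0:=\pi(q)$. Then
$|x_0|\le L$, $d_p(p,q)\le\sqrt2L$ and $z(q)=1$. By
Proposition~\ref{prop:touch}, $q$ is non-degenerate. This proves (a).

To prove (b), we put $L':=L+\sqrt2$, and fix a constant
$\epsilon\in(0,1/16]$ such that
\begin{equation}\label{eq:eps}
 \bigl(2+8L'^2\bigr)\sqrt\epsilon<r_1 .
\end{equation}
We set $\Lambda:=1+\epsilon$, $T:=\epsilon^{-1/2}\,(\ge4)$ and $N:=L+T+1$.

\begin{lemma}\label{lem:steep}
There is a point $q'$ with $d_p(p,q')\le3N$ at which either the tangent
hyperplane contains the $t$-direction, or $|\nabla f|>\Lambda$.
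\end{lemma}

\begin{proof}
Suppose not. Then a lift of a ray starting at $p$ has Euclidean speed at most
$\sqrt{1+\Lambda^2}<3$ as long as it stays within distance $3N$ of $p$. By
completeness, every ray can be lifted up to length $N$. We obtain a section over
the ball $\{|x|<N\}$, which agrees with $\iota$ on $\overline D$, and on which
$|\nabla f|\le\Lambda$. Since the ball is convex, $f$ is $\Lambda$-Lipschitz on
it.

Let $\gamma$ be the integral curve of $\nabla f$ with $\gamma(0)=x_0$. By
Proposition~\ref{prop:line}, it has unit speed and
$f(\gamma(s))=f(x_0)+s$. In particular, it is defined for $|s|\le T$. Its end
points $a:=\gamma(T)$ and $b:=\gamma(-T)$ satisfy
\[
 f(a)-f(b)=2T,\qquad |a-x_0|\le T,\qquad |b-x_0|\le T .
\]
Write $a=m+le$ and $b=m-le$, where $|e|=1$ and $l>0$. The Lipschitz bound gives
$T/\Lambda\le l\le T$. By the parallelogram law,
\[
 |m-x_0|^2=\frac{|a-x_0|^2+|b-x_0|^2}2-l^2
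 \le T^2\bigl(1-\Lambda^{-2}\bigr)\le2\epsilon T^2=2 .
\]
So $|m|\le L'$. Since $l-r_1\ge T/4$, we have
\[
 |a-r_1e|+|b+r_1e|\le2\sqrt{(l-r_1)^2+|m|^2}
 \le2(T-r_1)+\frac{4L'^2}{T}.
\]
We now estimate $f(a)-f(b)$ along the broken line through $b$, $-r_1e$, $r_1e$
and $a$. On the middle segment, $|\nabla f|\le1/2$ by \eqref{eq:r1}. Hence
\[
 2T\le\Lambda\Bigl(2(T-r_1)+\frac{4L'^2}{T}\Bigr)+r_1
 \le2T+2\epsilon T+\frac{8L'^2}{T}-r_1 .
\]
This says $r_1\le(2+8L'^2)\sqrt\epsilon$, contradicting \eqref{eq:eps}.
\end{proof}

The point $q'$ is time-like. Recall that $\nu(p)=(1,0)$. If the tangent
hyperplane at $q'$ contains the $t$-direction, then
$\inner{\nu(p)}{\nu(q')}=0$. Otherwise,
\[
 |\inner{\nu(p)}{\nu(q')}|=\frac1{\sqrt{|\nabla f|^2-1}}
 \le\frac1{\sqrt{2\epsilon}} .
\]
This completes the proof of Theorem~\ref{thm:D}. \qed

\section{Proof of Theorem E}\label{sec:E}

Let $C_n$ be the constant of Theorem~\ref{thm:D}, and choose $c_n\in(0,1)$ such
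that
\[
 \frac{1-c_n}{2\sqrt{c_n}}>C_n .
\]
Suppose that $f$ satisfies \eqref{eq:gap} and is not affine. Its graph is
complete. So Theorem~\ref{thm:D} provides a time-like point $q'$ with
$|\inner{\nu(p)}{\nu(q')}|\le C_n$. By \eqref{eq:gap},
\[
 \mu:=-\frac{B(q')}{B(p)}\in(0,c_n].
\]
At both points, $\nu=\pm(1,\nabla f)/\sqrt{|B|}$. Moreover,
\[
 1-\nabla f(p)\cdot\nabla f(q')
 =\frac{B(p)+B(q')+|\nabla f(p)-\nabla f(q')|^2}2
 \ge\frac{1-\mu}2\,B(p).
\]
Therefore
\[
 |\inner{\nu(p)}{\nu(q')}|\ge\frac{1-\mu}{2\sqrt\mu}
 \ge\frac{1-c_n}{2\sqrt{c_n}}>C_n,
\]
a contradiction. \qed

\begin{example}
Kobayashi's Scherk-type function \cite{K}
\[
 f_0(x):=\log\cosh x_1-\log\cosh x_2
\]
has an entire graph of zero mean curvature. It satisfies $\nabla f_0(0)=0$ and
$|\nabla f_0|^2=\tanh^2x_1+\tanh^2x_2<2$. So Theorem~\ref{thm:E} is false for
$c_n=1$.
\end{example}

\begin{example}
Let $n\ge3$ and $0<\theta<1$. A Lorentz boost in the $x_n$-direction carries the
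graph of $f_0$ to that of
\[
 f_\theta(x):=\theta x_n+\sqrt{1-\theta^2}\,f_0(x).
\]
Here $1-|\nabla f_\theta|^2=(1-\theta^2)(1-|\nabla f_0|^2)$. Thus $f_\theta$ is
a non-affine entire solution with space-like points, and
$\sup|\nabla f_\theta|^2=2-\theta^2$ is as close to $1$ as we wish. The factor
$1-|\nabla f(p)|^2$ in \eqref{eq:gap} therefore cannot be omitted.
\end{example}

\appendix
\section{The local estimates of Cheng and Yau}

The following estimates and the method of their proof are due to Cheng and Yau
\cite{CY}. We include the argument in the local form used in
Section~\ref{sec:D}. In this appendix, $\nabla$ and $\triangle$ refer to the
induced Riemannian metric.

\begin{proposition}\label{prop:CY}
Let $X$ be the position vector of a smooth space-like hypersurface of zero mean
curvature in $\R^{n+1}_1$. Suppose that $z:=\inner XX$ is non-negative and that
$\{z\le3/4\}$ is compact. Then $|\nabla z|$ on $\{z\le1/2\}$ and $|S|$ on
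$\{z\le1/4\}$ are bounded by a constant depending only on $n$.
\end{proposition}

\begin{proof}
Put $S=d\nu$ and $u:=\inner X\nu$. The tangential part of $X$ is $V:=X+u\nu$. By
the Codazzi equation and $\op{trace}S=0$, we have
\[
 \nabla z=2V,\qquad \triangle z=2n,\qquad \nabla u=SV,\qquad
 \triangle u=|S|^2u .
\]
So $G:=|V|^2=z+u^2$ satisfies
\[
 \nabla G=2V+2uSV,\qquad \triangle G=2n+2|SV|^2+2u^2|S|^2 .
\]

Let $k:=3/4$ and $a:=4n$. Consider a maximum point of $(k-z)^aG$ on
$\{z\le k\}$. We claim that $G$ is bounded there by a constant. We may assume
that $z<k$ and $G\ge2$ at this point, so that $u\ne0$. Put $y:=G/(k-z)$. The
vanishing of the gradient gives $\nabla G=2ayV$. Hence $V$ is an eigenvector of
$S$, and its eigenvalue $\kappa$ satisfies $u\kappa=ay-1$. Since
$|S|^2\ge n\kappa^2/(n-1)$ and $G\ge u^2$, we get
\[
 \triangle G\ge\Bigl(4+\frac2{n-1}\Bigr)(ay-1)^2 .
\]
Therefore
\[
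 0\ge G\,\triangle\log\bigl((k-z)^aG\bigr)
 \ge\Bigl(4+\frac2{n-1}\Bigr)(ay-1)^2-4a^2y^2-2nay-4ay^2 .
\]
The coefficient of $y^2$ on the right is $2a^2/(n-1)-4a$, which is positive. So
$y$ is bounded by a constant, and so is $G\,(\le y)$. This proves the claim, and
hence the bound for $|\nabla z|^2=4G$ on $\{z\le1/2\}$.

Next, we use the Simons identity $\triangle|S|^2=2|\nabla S|^2+2|S|^4$
(cf.\ \cite{CY}). Put $\eta:=1/2-z$. At a positive maximum of $\eta^2|S|^2$ on
$\{z\le1/2\}$, we have
\[
 0\ge\triangle\log\bigl(\eta^2|S|^2\bigr)
 \ge2|S|^2-\frac{6|\nabla z|^2}{\eta^2}-\frac{4n}{\eta}.
\]
Thus $\eta^2|S|^2\le3|\nabla z|^2+n$ at this point, which gives the second
bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHUY}
S.~Akamine, A.~Honda, M.~Umehara and K.~Yamada,
{\it Bernstein-type theorem for zero mean curvature hypersurfaces without
time-like points in Lorentz-Minkowski space},
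Bull. Braz. Math. Soc. (N.S.) {\bf 52} (2021), 175--181.

\bibitem{AUY}
S.~Akamine, M.~Umehara and K.~Yamada,
{\it Improvement of the Bernstein-type theorem for space-like zero mean
curvature graphs in Lorentz-Minkowski space using fluid mechanical duality},
Proc. Amer. Math. Soc. Ser. B {\bf 7} (2020), 17--27; arXiv:1904.08046.

\bibitem{C}
E.~Calabi,
{\it Examples of Bernstein problems for some nonlinear equations},
Global Analysis, Proc. Sympos. Pure Math. {\bf 15}, Amer. Math. Soc., 1970,
223--230.

\bibitem{CY}
S.-Y.~Cheng and S.-T.~Yau,
{\it Maximal space-like hypersurfaces in the Lorentz-Minkowski spaces},
Ann. of Math. {\bf 104} (1976), 407--419.

\bibitem{FKKRUY}
S.~Fujimori, Y.~Kawakami, M.~Kokubu, W.~Rossman, M.~Umehara and K.~Yamada,
{\it Entire zero mean curvature graphs of mixed type in Lorentz-Minkowski
3-space}, Q. J. Math. {\bf 67} (2016), 801--837.

\bibitem{HKKUY}
A.~Honda, M.~Koiso, M.~Kokubu, M.~Umehara and K.~Yamada,
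{\it Mixed type surfaces with bounded mean curvature in 3-dimensional
space-times}, Differential Geom. Appl. {\bf 52} (2017), 64--77.

\bibitem{Ho}
J.~Hoppe,
{\it Some classical solutions of relativistic membrane equations in
4-space-time dimensions}, Phys. Lett. B {\bf 329} (1994), 10--14.

\bibitem{Kl}
V.~A.~Klyachin,
{\it Zero mean curvature surfaces of mixed type in Minkowski space},
Izv. Math. {\bf 67} (2003), 209--224.

\bibitem{K}
O.~Kobayashi,
{\it Maximal surfaces in the $3$-dimensional Minkowski space $L^3$},
Tokyo J. Math. {\bf 6} (1983), 297--309.

\bibitem{T}
A.~E.~Treibergs,
{\it Entire spacelike hypersurfaces of constant mean curvature in Minkowski
space}, Invent. Math. {\bf 66} (1982), 39--56.

\bibitem{UY1}
M.~Umehara and K.~Yamada,
{\it Hypersurfaces with light-like points in a Lorentzian manifold},
J. Geom. Anal. {\bf 29} (2019), 3405--3437.

\bibitem{UY2}
M.~Umehara and K.~Yamada,
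{\it Hypersurfaces with light-like points in a Lorentzian manifold II},
arXiv:2003.12254.

\end{thebibliography}

\end{document}
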